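\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}{Remark}

\def\e{\varepsilon}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}
\def\one{\mathbf{1}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\DB}{\mathrm{DB}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\esc}{\operatorname{esc}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Fixation probabilities of the Moran process\\ on supercritical random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the fixation probability of a mutant of fitness $s>1$ in the Birth-Death and Death-Birth Moran processes on the giant component of $G_{n,p}$. The fitness may depend on $n$ in any way, and we need only that $\liminf np>1$.

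For $np\geq\log n$ we give closed formulas that hold simultaneously for all starting vertices and all $s>1$. They evaluate the cases that Frieze and Pegden, for fixed $s$, left as recurrences. Whenever $np\to\infty$, almost all vertices have asymptotically the fixation probability of the classical Moran model. When $np\to c>1$, the answer is given by the survival probability of the process on a Poisson Galton-Watson tree, whose asymptotics we find as $s\downarrow1$.
\end{abstract}

\section{Introduction}
The Moran process \cite{Moran} describes competition between mutants of fitness $s$ and residents of fitness 1. In the version of Lieberman, Hauert and Nowak \cite{LHN}, the individuals occupy the vertices of a connected graph. A step of the \emph{Birth-Death} process (BD) selects a vertex with probability proportional to fitness and copies its type onto a uniformly random neighbor. A step of the \emph{Death-Birth} process (DB) selects a uniformly random vertex, which copies a neighbor selected with probability proportional to fitness. The \emph{fixation probability} $\phi_s(X)$ is the probability that mutants starting on the set $X$ take over the graph. We write $\phi_s(v)$ when $X=\{v\}$. For BD on a regular graph with $n$ vertices, $\phi_s(v)$ has the classical value
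\[
\rho=\frac{1-s^{-1}}{1-s^{-n}}.
\]

Adlam and Nowak \cite{AN} showed that this value remains approximately correct on $G_{n,p}$ for constant $p$. On sparser graphs the starting vertex matters, as is seen in the mean-field calculations of Antal, Redner and Sood \cite{ARS} and the simulations of Mohamadichamgavi and Mi\c{e}kisz \cite{MM}. Rigorous work on weak selection includes first-order expansions at $s=1$ on a fixed graph \cite{Allen}, and diffusion limits for the neutral model \cite{CCC} and small perturbations of it \cite{Chen}.

The closest work to ours is that of Frieze and Pegden \cite{FP}, who took $s>1$ fixed and $p$ above the connectivity threshold. They proved that $\phi_s(v)\sim1-1/s$ for typical $v$, and that $\phi^{\BD}_s(v)\to1$ when the degree $d(v)$ is $o(np)$. For other vertices they gave recurrences involving the degree of $v$ or of one neighbor. For $s\leq1$ they showed that $\phi_s(v)=o(1)$.

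We evaluate all of these cases, and we remove both the assumption that $s$ is fixed and the assumption that the graph is connected. The process always runs on the largest component $G=(V,E)$ of $G_{n,p}$. We write w.h.p.\ for ``with probability tending to 1'', and $A\sim B$ for $A/B\to1$. With $N(v)$ the set of neighbors of $v$, let
\[
T(v)=\sum_{u\in N(v)}\frac1{d(u)},\qquad b(v)=\frac{s}{d(v)}\sum_{u\in N(v)}\frac{(s-1)np}{d(u)+(s-1)np}.
\]
\begin{theorem}\label{th1}
Let $np\geq\log n$. Then w.h.p., uniformly over all $v\in V$ and all $s>1$,
\[
\phi^{\BD}_s(v)\sim\frac{1}{1-s^{-n}}\cdot\frac{b(v)}{b(v)+T(v)}.
\]
In particular, if $(s-1)np\to\infty$ then $\phi^{\BD}_s(v)\sim\dfrac{s-1}{s-1+T(v)}$.

For fixed $s\in(0,1)$, w.h.p.\ $\phi^{\BD}_s(v)=s^{(1+o(1))n}$ for all $v$.
\end{theorem}
\begin{theorem}\label{th2}
Let $np\geq\log n$. Then w.h.p., uniformly over all $v\in V$ and all $s>1$,
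\[
\phi^{\DB}_s(v)\sim\frac{1}{1-s^{-n}}\cdot\frac{(s-1)d(v)}{np+(s-1)(d(v)+1)}.
\]
For fixed $s\in(0,1)$, w.h.p.\ $\phi^{\DB}_s(v)=s^{(1+o(1))n}$ for all $v$.
\end{theorem}
\begin{Remark}\rm
Fix $s>1$. If $d(v)\sim\alpha np$ and no neighbor of $v$ has degree $o(np)$, the limits are $\frac{s-1}{s-1+\alpha}$ for BD and $\frac{\alpha(s-1)}{1+\alpha(s-1)}$ for DB. If $v$ has a neighbor of fixed degree $k$, they are $\frac{s-1}{s+1/k}$ and $1-\frac1s$.

Theorem \ref{th1} also shows a transition that is invisible for fixed $s$. If $v$ is adjacent to a leaf and $s=1+x/np$ with $x>0$ fixed, then $\phi^{\BD}_s(v)\sim(s-1)\frac{2+x}{2+2x}$.
\end{Remark}

To go below the connectivity threshold, define vertex weights $w_v$, and rates $r_{uv}$ for adjacent $u,v$, by
\[
\text{BD:}\quad w_v=\frac{np}{d(v)},\quad r_{uv}=\frac1{d(v)};\qquad\qquad
\text{DB:}\quad w_v=\frac{d(v)}{np},\quad r_{uv}=\frac1{d(u)}.
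\]
Let $W=\sum_{v\in V}w_v$. A \emph{walk} will mean the Markov chain that jumps from $u$ to $v$ at rate $r_{uv}$.

For $c>1$, let $\cT$ be the Galton-Watson tree with Poisson$(c)$ offspring and root $o$, conditioned to be infinite. On $\cT$ we use $c$ in place of $np$. Let $\psi_s(\cT)$ be the probability that the process started from $\{o\}$ never dies out, with the transition rates \eqref{rates} below. Let $\esc(u,v)$ be the probability that independent walks from $u$ and $v$ never meet, and put
\begin{equation}\label{kappa}
\kappa=\frac{\E\big[w_o\sum_{v\in N(o)}r_{ov}\esc(o,v)\big]}{\E\big[w_o^2\sum_{v\in N(o)}r_{ov}\esc(o,v)\big]}.
\end{equation}
If $np\to c$ and $v_0$ is uniform in $V$, then $(G,v_0)$ converges locally to $(\cT,o)$, see \cite{vdH}. We couple them so that, for each fixed radius, the balls about $v_0$ and $o$ are w.h.p.\ isomorphic.

\begin{theorem}\label{th3}
Let $s=s(n)>1$ be arbitrary and let $v_0$ be uniform in $V$. The following hold for both processes.
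\begin{enumerate}[(a)]
\item If $np\to\infty$ then $\phi_s(v_0)/\rho\to1$ in probability.
\item If $np\to c\in(1,\infty)$ then $0<\kappa<\infty$ and, in probability,
\[
\phi_s(v_0)\sim\frac{\psi_s(\cT)}{1-e^{-\kappa(s-1)W}}.
\]
Moreover, almost surely $\psi_{1+\delta}(\cT)\sim\kappa w_o\delta$ as $\delta\downarrow0$.
\end{enumerate}
\end{theorem}
\begin{Remark}\rm
Since $w_o$ is not constant, part (b) shows that the hypothesis $np\to\infty$ in (a) cannot be replaced by $np\geq c$ for any constant $c$. We have no closed form for $\psi_s(\cT)$ at fixed $s$, and we do not treat $np\to1$.
\end{Remark}

The main estimates come from exponential sub- and supermartingales. Their starting point is the total weight of the mutants. This potential was used for BD by D\'iaz et al.\ \cite{Diaz} and, in exponential form, by Goldberg, Lapinskas and Richerby \cite{GLR}. It was used for DB by Durocher et al.\ \cite{Dur}. Our task is to correct it, near atypical vertices and for local correlations, so that the upper and lower bounds match.

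\section{Notation}
We put $D=np$, $\delta=s-1$ and $Z=1-s^{-n}$, and assume $s>1$. For $X\subseteq V$ let $\bar X=V\setminus X$, $d_X(v)=|N(v)\cap X|$ and $\vol(X)=\sum_{v\in X}d(v)$. The number of edges between disjoint sets is $e(X:Y)$. For a weight function such as $w$ we write $w(X)=\sum_{v\in X}w_v$, and we let $\pi(X)=w(X)/W$. Norms and inner products are in $\ell^2(w)$, and $\bar f$ is the $\pi$-mean of $f$.

The quantity $q_{uv}=w_ur_{uv}$ is symmetric, and is taken to be zero on non-edges. Let $r_u=\sum_vr_{uv}$ and $q_u=w_ur_u$, and define
\[
\cA h(u)=\sum_vq_{uv}(h_v-h_u),\qquad \cE(h)=\sum_{uv\in E}q_{uv}(h_u-h_v)^2.
\]
For a symmetric function $\alpha\geq0$ on $V^2$ put $|\alpha|=\sum_{u,v}\alpha_{uv}$ and $\alpha[X]=\sum_{u\in X,v\notin X}\alpha_{uv}$.

\paragraph{Transition rates} We work in continuous time, which does not affect $\phi$. A \emph{flip} is a change of type at one vertex. Given the mutant set $X$, let $x_v=d_X(v)/d(v)$, and let $R_v^0$ be the sum of $r_{vu}$ over the neighbors $u$ whose type differs from that of $v$. Let $\sigma_v=1$ for $v\notin X$ and $\sigma_v=-1$ for $v\in X$. Then $v$ flips at rate
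\begin{equation}\label{rates}
R_v=R^0_v(1+\delta\sigma_v\beta_v),\qquad \beta_v=\one_{\bar X}(v)\ \text{ (BD)},\qquad \beta_v=\frac{1-R^0_v}{1+\delta x_v}\ \text{ (DB)}.
\end{equation}
Write $\nabla_vF$ for the change in $F(X)$ when $v$ flips, and let $L=\sum_vR_v\nabla_v$ and $L_0=\sum_vR_v^0\nabla_v$. Since edges inside $X$ cancel,
\begin{equation}\label{lin}
L_0\sum_{v\in X}w_vh_v=\sum_{u\in X,v\notin X}q_{uv}(h_v-h_u)=\sum_{u\in X}\cA h(u).
\end{equation}
So $Lw(X)=\delta\sum_vw_vR_v^0\beta_v\geq0$, and hence $\phi(X)\geq\pi(X)$. Rates of gaining a mutant increase with $X$ and $s$, and rates of losing one decrease. By the usual monotone coupling, $\phi_s(X)$ increases with $X$ and $s$, and $\psi_s$ increases with $s$.

\paragraph{Optional stopping} Throughout, $\eta>0$ is a small constant and $\cU=\{X:\pi(X)\geq1-\eta\}$. If $\Phi(X)$ is the probability of reaching $\cU$ from $X$, then
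\begin{equation}\label{Phi}
(1-\eta)\Phi\leq\phi\leq\Phi.
\end{equation}
For any $F$ with $F(\emptyset)=1$, stopping on reaching $\cU$ or $\emptyset$ gives
\begin{equation}\label{stop}
\begin{aligned}
LF\leq0\text{ outside }\cU\quad&\Longrightarrow\quad(1-\min\nolimits_{\cU}F)\,\Phi\geq1-F,\\
LF\geq0\text{ outside }\cU\quad&\Longrightarrow\quad(1-\max\nolimits_{\cU}F)\,\Phi\leq1-F.
\end{aligned}
\end{equation}
We use without comment that $\min(1,t)f(x)\leq f(tx)\leq\max(1,t)f(x)$ when $f$ is concave and increasing with $f(0)=0$.

\section{Random Graph Properties}
The first lemma is used for Theorems \ref{th1} and \ref{th2}.
\begin{lemma}\label{dense}
Let $D\geq\log n$, $\e=\eta/10$ and $K=\lceil5/\e^2\rceil$. Put
\[
S_0=\{v\in V:d(v)\leq D^{9/10}\},\qquad S_1=\{v\in V:|d(v)-D|>\e D\}.
\]
Then w.h.p.:
\begin{enumerate}[(a)]
\item $|V|\sim n$, all degrees are at most $4D$, and $|S_1|\leq ne^{-\e^2D/5}$.
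\item Every vertex has at most $K$ neighbors in $S_1$.
\item The ball of radius 10 about any $y\in S_0$ induces a tree and meets $S_1$ only in $y$.
\item All nontrivial eigenvalues of simple random walk on $G$ have modulus at most $\mu=O(D^{-1/2})$.
\end{enumerate}
\end{lemma}

The second is used for Theorem \ref{th3}. Put $\hat q_{uv}=q_{uv}(w_u+w_v)/2$ and
\[
\Omega_v=e^{w_v/100},\qquad m_v=(1+r_v)(w_v^{-1}+\Omega_v).
\]
Start two independent walks from a measure $\alpha$ on pairs of vertices, and kill the pair when they meet. Let $\alpha^{(t)}$ be the resulting measure at time $t$.
\begin{lemma}\label{sparse}
Let $D\leq\log n$ and $D\to c\in(1,\infty]$.
\begin{enumerate}[(a)]
\item W.h.p.\ $|V|=\Theta(n)$, $W=\Theta(n)$ and $\sum_vm_v^2=O(n)$. If $c=\infty$ then w.h.p.\ $W\sim n$.
\item For every $\e>0$ there is $\gamma>0$ such that w.h.p.\ $q[X]\geq\gamma n$ whenever $|X|,|\bar X|\geq\e n$.
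\item For fixed $t$, $|q^{(t)}|/W$ and $|\hat q^{(t)}|/W$ converge in probability to constants. As $t\to\infty$ these decrease to limits $\Lambda$ and $\hat\Lambda$. If $c=\infty$ then $\Lambda=\hat\Lambda=1$. Otherwise $\Lambda$ and $\hat\Lambda$ are the numerator and denominator of \eqref{kappa}, each divided by $\E w_o$.
\end{enumerate}
\end{lemma}
Both lemmas are proved in Appendix \ref{app}.

Each of $1,w_v,q_v,q_vw_v,q_vw_v^2$ is $O(m_v)$. So Lemma \ref{sparse}(a) and Cauchy-Schwarz give, for all $A\subseteq V$,
\begin{equation}\label{small}
|A|=O\big(\sqrt{n\,w(A)}\big),\qquad m(A)=O\big(\sqrt{n|A|}\big),\qquad\sum_{u\in A}\sum_v(q_{uv}+\hat q_{uv})=O\big(\sqrt{n\,m(A)}\big).
\end{equation}

\section{Birth-Death}\label{secBD}
In Sections \ref{secBD} and \ref{secDB} we assume the conclusions of Lemma \ref{dense}. Constants in $O(\cdot)$ are absolute unless we say otherwise, and $n$ is large in terms of $\eta$. It suffices to prove the formulas for $s>1$ with relative error $O(\sqrt\eta)$, since $\eta$ can then be sent to zero slowly.

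\subsection{A product function}\label{product}
This subsection applies to both processes. Given $\theta:V\to[1/4,2]$, let
\[
F(X)=\prod_{v\in X}\frac1{1+\delta\theta_vw_v},\qquad g_v=\frac{\theta_vw_v-1}{1+\delta\theta_vw_v},\qquad
\phi_0(X)=\frac1Z\Big(1-\prod_{v\in X}\frac1{1+\delta w_v}\Big).
\]
We will always have $\theta_v=1+O(\eta)$ at all but $o(n)$ vertices. Since $|S_1|+w(S_1)=o(n)$, it follows that
\begin{equation}\label{logF}
-\log F(X)=(\pi(X)+O(\eta))\,n\log s,\qquad\text{and so}\qquad 1-F=(1+O(\eta))Z\ \text{ on }\cU.
\end{equation}
If $s\leq1/\eta$ and $v\notin S_1$, then
\begin{equation}\label{gsign}
g_v\geq\eta^2/4\ \text{ when }\theta_v=1+\eta,\qquad g_v\leq-\eta^2/4\ \text{ when }\theta_v\leq1-\eta.
\end{equation}
Finally, for $X\notin\cU$,
\begin{equation}\label{cut}
\sum_{u\in X}d_{S_1}(u)\leq KD^{-9/10}\vol(X),\qquad e(X:\bar X\setminus S_1)\geq\frac\eta5\vol(X).
\end{equation}
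The first bound follows from Lemma \ref{dense}(b),(c). For the second, $\vol(\bar X)\geq\eta\vol(V)/3$, and Lemma \ref{dense}(d) gives $e(X:\bar X)\geq(1-\mu)\vol(X)\vol(\bar X)/\vol(V)$.

\subsection{The sign of $LF$}
We now specialize to BD, and assume $s\leq1/\eta$ until the last paragraph of the section. Summing over the edges that leave $X$ and using \eqref{lin},
\begin{equation}\label{LBD}
\frac{LF}{\delta F}=\sum_{u\in X,v\notin X}q_{uv}\Big(\theta_u-\frac{s\theta_v}{1+\delta\theta_vw_v}\Big)
=-\sum_{u\in X}\cA\theta(u)+\delta\sum_{u\in X,v\notin X}q_{uv}\theta_vg_v.
\end{equation}
An edge into $S_0$ can give a large positive term here. We compensate by lowering $\theta$ nearby. Put
\[
a_v=\frac{\delta w_v}{1+\delta w_v}\quad(v\in V),\qquad t_y=\frac{2a_y}{d(y)+2a_y}\leq\frac23\quad(y\in S_0).
\]
For each $y\in S_0$, let $h=t_y$ at $y$ and its neighbors, and $h=4t_y/D$ at distance two from $y$. Let $h=0$ elsewhere.

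\begin{lemma}\label{signBD}
Let $X\notin\cU$.
\begin{enumerate}[(a)]
\item If $\theta\equiv1+\eta$ then $LF(X)\geq0$.
\item If $\theta=(1-\eta)(1-h)$ then $LF(X)\leq0$.
\item Let $F^y$ be defined as in (b), but with $t_y$ replaced by $0$ for one $y\in S_0$. If $y\in X$ then $LF^y(X)\leq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the last sum in \eqref{LBD}. Every edge has $q_{uv}\geq1/(16D)$. By \eqref{gsign} and \eqref{cut}, the terms with $v\notin S_1$ have the desired sign, and their total size is at least a constant times $\eta^3\vol(X)/D$. If $v\in S_1\setminus S_0$ then $u\notin S_0$, so $q_{uv}\leq D^{-4/5}$ and $|\theta_vg_v|\leq4D^{1/10}$. By \eqref{cut}, these terms total $o(\vol(X)/D)$. In case (a) the terms with $v\in S_0$ are positive and $\cA\theta=0$, which proves (a).

In case (b) we have $-\cA\theta=(1-\eta)\cA h$. Fix $y\in S_0$. By Lemma \ref{dense}(c), a vertex at distance 1 or 2 from $y$ has total $q$-weight at least $0.9$ on its edges leading away from $y$. Each such edge has weight at most $2/D$. Therefore $\cA h(y)=0$, and at distances $1,2,3$ from $y$ we have, respectively,
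\[
\cA h\leq-0.8\,t_y,\qquad \cA h\leq\frac{(2-3.6)t_y}{D}\leq0,\qquad \cA h\leq\frac{8t_y}{D^2}\leq\frac{16\delta}D.
\]
Vertices at distance 3 from $S_0$ thus contribute $o(\delta\vol(X)/D)$ to \eqref{LBD}. An edge $uy$ with $u\in X$ and $y\notin X$ contributes
\[
\delta q_{uy}\theta_yg_y\leq\frac{w_u}{d(y)}(1-\eta)(1-t_y)a_y=(1-\eta)\frac{w_ut_y}2\leq0.6(1-\eta)t_y,
\]
and this is outweighed by $(1-\eta)\cA h(u)$. This proves (b). If $y\in X$ there is no such edge, so the correction around $y$ is not needed. This proves (c).
\end{proof}

\begin{lemma}\label{setsBD}
For all $X$ we have $\phi(X)\leq(1+O(\eta))\phi_0(X)$. If $X$ contains no vertex within distance 1 of $S_0$, or if $X=\{y\}$ with $y\in S_0$, then $\phi(X)=(1+O(\eta))\phi_0(X)$.
\end{lemma}
\begin{proof}
Everything except the lower bound for $\{y\}$ follows from Lemma \ref{signBD}(a),(b) with \eqref{Phi}, \eqref{stop} and \eqref{logF}. Note that $\phi_0(\{y\})=a_y/Z$. Let $F$ be as in Lemma \ref{signBD}(b). If $\delta>\eta$ then $F(\{y\})=o(1)$, because $w_y\geq D^{1/10}$, and the same argument applies.

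Let $\delta\leq\eta$ and put $M=1-F^y(V)=(1+O(\eta))Z$. Since $F^y\leq F$, \eqref{stop} gives $M\Phi\geq1-F$. If $y\notin X$, comparing the two products factor by factor gives
\[
F(X)-F^y(X)\leq2\delta\Big(d(y)t_y+2Dd(y)\frac{4t_y}D\Big)\leq36\delta a_y.
\]
Hence $M\Phi(X)\geq1-F^y(X)-36\delta a_y$ whenever $y\notin X$ or $X\in\cU$. Start from $\{y\}$ and stop at the first such state. Until then $F^y$ is a supermartingale, by Lemma \ref{signBD}(c). So
\[
M\Phi(\{y\})\geq1-F^y(\{y\})-36\delta a_y\geq(1-37\eta)a_y.\qedhere
\]
\end{proof}

\subsection{Fixation probability -- Proof of Theorem \ref{th1} for $s>1$}
We have $b(v)=\frac1{d(v)}\sum_{u\in N(v)}sa_u$, and $sa_u/\delta$ lies between $1$ and $w_u$.

\medskip\noindent{\bf Case 1: $v$ has no neighbor in $S_0$.}
At most $K$ neighbors of $v$ lie in $S_1$, and none do if $v\in S_0$. Each has $w_u\leq D^{1/10}$. So $T(v)=(1+O(\eta))/w_v$ and $b(v)=(1+O(\eta))\delta$. Thus $b(v)/(b(v)+T(v))=(1+O(\eta))a_v$, and Lemma \ref{setsBD} gives the result.

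\medskip\noindent{\bf Case 2: $v$ has a neighbor $y\in S_0$.}
We use the additive coupling of Harris \cite{Harris}. For each ordered edge $(u,u')$, at rate $1/d(u)$ the vertex $u'$ copies $u$, and at rate $\delta/d(u)$ it becomes a mutant if $u$ is one. The process started from $X$ is then the union of the processes started from the points of $X$. Let $\xi$ be the set of vertices whose process fixates. All the other processes die out, so
\[
\phi(X)=\Pr(\xi\cap X\neq\emptyset).
\]
Put $J=|\xi\cap N(v)|/d(v)$. Conditioning on the first flip from $\{v\}$ gives
\begin{equation}\label{first}
T(v)\phi(v)=\frac s{d(v)}\sum_{u\in N(v)}\big(\phi(\{u,v\})-\phi(v)\big)=s\,\E\big[J\one_{v\notin\xi}\big].
\end{equation}
By Lemma \ref{dense}(c), Lemma \ref{setsBD} applies to each neighbor of $v$ and to each pair $u,u'\in N(v)\setminus\{y\}$. It gives $s\,\E J=(1+O(\eta))b(v)/Z$, $\Pr(u\in\xi)=(1+O(\eta))\rho$, and
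\[
\Pr(u,u'\in\xi)=2\rho-\rho(1+1/s)+O(\eta\rho)\leq\rho^2+O(\eta\rho).
\]
Also $\Pr(y\in\xi)=O(D\rho)$, so the term of $y$ in $J$ has variance $O(\rho/D)$. Hence $\Var J=O(\eta\rho)$. As $v\notin S_1$, we have $\phi(v)=O(\rho)$. By Cauchy-Schwarz, the covariance of $J$ and $\one_{v\notin\xi}$ is $O(\sqrt\eta\rho)$. Since $b(v)/Z\geq s\rho/2$, equation \eqref{first} becomes
\[
T(v)\phi(v)=\frac{b(v)}Z\big(1-\phi(v)+O(\sqrt\eta)\big),\qquad\text{so}\qquad\phi(v)=\frac{(1+O(\sqrt\eta))\,b(v)}{b(v)+ZT(v)}.
\]
The denominator equals $Z(b(v)+T(v))+b(v)s^{-n}$. The last term is negligible, because $b(v)=O(\delta)$, $T(v)\geq1/2$ and $\delta s^{-n}\leq Z/n$.

\medskip
It remains to treat $s>1/\eta$. Lemma \ref{dense} gives $T(v)\leq6$ and $b(v)\geq\delta/4$ for all $v$. So the formula equals $1+O(\eta)$ for all $s\geq1/\eta$, and the result follows from the case $s=1/\eta$ by monotonicity. Finally, suppose $\delta D\to\infty$. Then $Z\to1$, and a neighbor in $S_0$ adds at most $2s/D=o(\delta)$ to $b(v)$. Thus $b(v)\sim\delta$, which gives the simplified formula.\qed

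\section{Death-Birth}\label{secDB}
\subsection{The sign of $LF$}
\begin{lemma}\label{signDB}
Let $s\leq1/\eta$ and $\theta\equiv1\pm\eta$. Then $\pm LF\geq0$ outside $\cU$. Consequently $\phi(X)=(1+O(\eta))\phi_0(X)$ for every $X\subseteq V$.
\end{lemma}
\begin{proof}
Let $k(x)=x/(1+\delta x)$. By \eqref{rates}, $R_v=sk(x_v)$ for $v\notin X$, and $Lw(X)=\delta\sum_vw_v(1-x_v)k(x_v)$. Also
\[
\frac{LF}F=-\delta\theta\,Lw(X)+\sum_{v\notin X}R_v\frac{(\delta\theta w_v)^2}{1+\delta\theta w_v}.
\]
Since $s\theta w_v/(1+\delta\theta w_v)=1+g_v$, we get
\[
\frac{LF}{\delta^2\theta F}=\sum_{v\notin X}w_vk(x_v)g_v+\sum_vw_vk(x_v)\big(x_v-\one_X(v)\big).
\]
We have $\sum_vw_v(x_v-\one_X(v))=0$, and $k$ is 1-Lipschitz. So by Lemma \ref{dense}(d) the second sum has modulus at most
\[
\|x-\pi(X)\|\,\|x-\one_X\|\leq2\mu\,w(X).
\]
In the first sum, $\eta\,d_X(v)/D\leq w_vk(x_v)\leq d_X(v)/D$ and $|g_v|\leq8$. By \eqref{gsign} and \eqref{cut}, the terms with $v\notin S_1$ have the desired sign and total size at least $\eta^4w(X)/20$, while the others total $o(w(X))$. This proves the first claim. The second follows from \eqref{Phi}, \eqref{stop} and \eqref{logF}.
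\end{proof}

\subsection{Fixation probability -- Proof of Theorem \ref{th2} for $s>1$}
For $s\leq1/\eta$, apply Lemma \ref{signDB} to $\{v\}$ and note that $D+\delta\sim D$.

Let $s>1/\eta$. By monotonicity, $\phi(u)=1-O(\eta)$ for $u\notin S_1$, in agreement with the formula. Now start from $v\in S_1$. This mutant dies at rate 1, and its neighbor $u$ flips at rate $s/(d(u)+\delta)$. For $u\notin S_1$ that rate is $(1+O(\eta))\delta/(D+\delta)$. At most $K$ neighbors lie in $S_1$, and none do if $v\in S_0$. They are outside $S_0$, so each has rate at most $D^{1/10}s/(D+\delta)$.

The total rate of gaining a mutant is therefore $B=(1+O(\eta))\delta d(v)/(D+\delta)$, and a fraction $1-o(1)$ of it comes from vertices outside $S_1$. Hence $\phi(v)=(1+O(\eta))B/(1+B)$, as required.\qed

\subsection{The case $s<1$, for both processes}
After exchanging the types, we must show for fixed $s>1$ that extinction from $V\setminus\{v\}$ has probability $s^{-(1+o(1))n}$. Constants may now depend on $s$.

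Let $\cW=\{X:\pi(X)\leq1-\sqrt\eta\}$. A state $X$ at which the process enters $\cW$ has $\pi(X)=1-\sqrt\eta-o(1)$. The supermartingales of Lemmas \ref{signBD} and \ref{signDB} give $1-\Phi(X)\leq F(X)$, and the submartingales give $1-\Phi(X)\geq F(X)-\max_\cU F$. By \eqref{logF},
\[
1-\Phi(X)=s^{-(1+O(\sqrt\eta))n}.
\]
Since $1-\pi$ is a nonnegative supermartingale, $\cW$ is reached from $\cU$ with probability at most $\sqrt\eta$. So the largest extinction probability $\chi$ of a state in $\cU$ satisfies $\chi\leq\sqrt\eta\,(s^{-(1-O(\sqrt\eta))n}+\chi)$. This gives the upper bound.

For the lower bound, consider $X\notin\cW$ with $X\neq V$. Mutants are gained at rate at most $6s|\bar X|$. They are lost at rate at least $e(X:\bar X)/(4sD)\geq\vol(\bar X)/(8sD)$. The next flip is therefore a loss with probability at least a constant over $D$, and at least a constant once $|\bar X|\geq2|S_1|$. As $|S_1|\log D=o(n)$, the process goes directly from $V\setminus\{v\}$ to $\cW$ with probability at least $e^{-O(\sqrt\eta\,n)}$. This completes the proofs of Theorems \ref{th1} and \ref{th2}.\qed

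\section{Below the connectivity threshold}
For $D\geq\log n$, Theorem \ref{th3}(a) follows from Theorems \ref{th1} and \ref{th2}, since almost all vertices have degree $\sim D$ and no neighbor in $S_0$. By passing to subsequences we may assume that $D\leq\log n$ and $D\to c\in(1,\infty]$. We treat both processes together, and constants may depend on $c$.

The statements in Sections \ref{averaging} and \ref{weaksel} hold w.h.p., and use only Lemma \ref{sparse}. There we first replace the drift and variance of $w(X)$ by multiples of $w(X)(1-\pi(X))$, up to errors that are small on average over the vertices. We then absorb these errors by changing the weights on a small set.

\subsection{Averaging}\label{averaging}
Let $P_t$ be the semigroup of the walk. It is self-adjoint on $\ell^2(w)$.
\begin{lemma}\label{mix}
For every $\e>0$ there are a constant $t_0$ and a set $B$ with $w(B)\leq\e n$ such that, for $t\geq t_0$ and $f:V\to[0,1]$,
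\[
\|P_tf-\bar f\|^2\leq\sum_vw_vf_v\big(\e+2\cdot\one_B(v)\big).
\]
\end{lemma}
\begin{proof}
We extract an expander by a standard pruning argument. Let $B$ be maximal subject to $m(B)\leq\frac34m(V)$ and $q[B]\leq\gamma m(B)$. By Lemma \ref{sparse}(b) and \eqref{small}, we can make $m(B)/n$ as small as we wish by choosing the constant $\gamma>0$ small. Let $U=\bar B$. If $S\subseteq U$ and $0<m(S)\leq m(U)/2$, the edges from $S$ to $U\setminus S$ have $q$-weight more than $\gamma m(S)$, since otherwise $S$ could be added to $B$. As $q_v,w_v=O(m_v)$, Cheeger's inequality gives
\[
\min_a\sum_{v\in U}w_v(g_v-a)^2=O(\gamma^{-2})\,\cE(g)\qquad\text{for all }g.
\]
Take $g=P_tf-\bar f$ with $\|f\|=1$. The spectral theorem gives $\cE(g)\leq1/t$. Also $|\sum_Uw_vg_v|=|\sum_Bw_vg_v|\leq\sqrt{w(B)}$. So, for small $\gamma$ and then large $t$,
\[
\|g\one_U\|^2\leq O(\gamma^{-2}/t)+w(B)/w(U)\leq\e/2.
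\]
Taking adjoints, $\|P_tf-\bar f\|^2\leq\frac\e2\|f\|^2$ for $f$ supported on $U$. For $f:V\to[0,1]$, write $f=f\one_U+f\one_B$ and use $f^2\leq f$.
\end{proof}

The next lemma uses the duality of the neutral process with coalescing walks, as is usual for voter model perturbations \cite{CDP,CCC}. We need an estimate that holds for every $X$.
\begin{lemma}\label{avg}
Let $(\alpha,a)$ be $(q,\Lambda)$ or $(\hat q,\hat\Lambda)$. For every $\e>0$ there are a constant $K$, a function $H$ with $H(\emptyset)=0$ and $|\nabla_vH|\leq Kw_v$, and weights $\nu\geq0$ with $\nu(V)=O(\e n)$, such that for all $X$,
\[
\big|\alpha[X]+L_0H(X)-a\,w(X)(1-\pi(X))\big|\leq\nu(X).
\]
Moreover $\Lambda,\hat\Lambda>0$.
\end{lemma}
\begin{proof}
Call a function of $X$ \emph{negligible} if its modulus is at most $\nu(X)$ for some such $\nu$. If $\alpha'\geq0$ and $|\alpha'|=O(\e n)$, then $\alpha'[X]$ is negligible: take $\nu$ to be the row sums.

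By \eqref{small}, we may delete from $\alpha$ all pairs containing a vertex at which $m_v$ exceeds a large constant, losing mass at most $\e n$. We keep the name $\alpha$. Its row sums are now at most $K_0w_u$ for a constant $K_0\geq1$. The same holds for every $\alpha^{(\tau)}$, since $w$ is stationary. Choose a constant $t$ so large that $|\alpha^{(t)}|$ and $|\alpha^{(2t)}|$ are both $(a+O(\e))W$, and so that Lemma \ref{mix} holds with $(\e/K_0)^2$ in place of $\e$. Put
\[
H(X)=\int_0^{2t}\alpha^{(\tau)}[X]\,d\tau,\qquad\text{so that}\qquad|\nabla_vH|\leq2tK_0w_v.
\]
Let $I_{uv}=\one_X(u)\one_{\bar X}(v)$. Then $I_{uu}=0$, and for $u\neq v$,
\[
L_0I_{uv}=\sum_{u'}r_{uu'}(I_{u'v}-I_{uv})+\sum_{v'}r_{vv'}(I_{uv'}-I_{uv}).
\]
Hence $L_0\alpha^{(\tau)}[X]=\frac{d}{d\tau}\alpha^{(\tau)}[X]$, and so $\alpha[X]+L_0H(X)=\alpha^{(2t)}[X]$.

Ignoring meetings during $(t,2t]$ adds mass $O(\e n)$ to $\alpha^{(2t)}$. Up to a negligible error, $\alpha^{(2t)}[X]$ is therefore $\sum_{u,v}\alpha^{(t)}_{uv}f_u(1-f_v)$, where $f=P_t\one_X$. Write $f=\pi(X)+g$, and let $\omega_uw_u$ be the row sums of $\alpha^{(t)}$, so that $0\leq\omega\leq K_0$. The sum equals
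\[
|\alpha^{(t)}|\,\pi(X)(1-\pi(X))+(1-2\pi(X))\langle\omega,g\rangle-\sum_{u,v}\alpha^{(t)}_{uv}g_ug_v.
\]
The first term differs negligibly from $a\,w(X)(1-\pi(X))$. For the second, $\langle\omega,g\rangle=\sum_{u\in X}w_u(P_t\omega-\bar\omega)_u$. This is negligible, because Lemma \ref{mix} applied to $\omega/K_0$ gives $\sum_uw_u|P_t\omega-\bar\omega|_u=O(\e n)$. The third term has modulus at most $K_0\|g\|^2$, which is negligible by Lemma \ref{mix} applied to $\one_X$. This proves the inequality.

To see that $\Lambda>0$, take $H$ for $\alpha=q$, and let $X$ minimize $H(X)+100KW(\pi(X)-\frac12)^2$. Since $|H|\leq KW$ and $\max_vw_v=o(n)$, we have $\frac14\leq\pi(X)\leq\frac34$. Applying $L_0$ to a function at its minimum gives a nonnegative value, and $L_0(\pi-\frac12)^2=O(1/n)$. So $L_0H(X)\geq-O(K)$. By Lemma \ref{sparse}(b),
\[
\gamma n\leq q[X]\leq\Lambda W/4+O(\e n)+O(K),
\]
with $\gamma>0$ independent of $\e$. Thus $\Lambda>0$. Finally, Cauchy-Schwarz over the starting pairs gives $|q^{(t)}|^2\leq2|\hat q^{(t)}|\sum_ur_u=O(n)|\hat q^{(t)}|$, so $\hat\Lambda>0$.
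\end{proof}

The function in the next lemma is the odometer of a divisible sandpile, in the sense of Levine and Peres \cite{LP}.
\begin{lemma}\label{sand}
For every $\e>0$ there is a constant $M$ with the following property. If $0<\zeta\leq\frac12$, $\nu\geq0$ and $\nu(V)\leq\zeta^2W$, then there is a least function $h=h^\nu\geq0$ with $\cA h+\nu\leq\zeta w$. It is increasing in $\nu$, and
\[
\pi(\{h>0\})\leq\zeta,\qquad|\{h>M\}|\leq\e n.
\]
\end{lemma}
\begin{proof}
A solution exists: solve $\cA h=\nu(V)w/W-\nu$ and add a constant. The inequality at $u$ reads $q_uh_u\geq\sum_vq_{uv}h_v+\nu_u-\zeta w_u$. So the pointwise infimum $h$ of all nonnegative solutions is a solution, it increases with $\nu$, and equality holds wherever $h>0$. The sum of $\cA h$ over $\{h>0\}$ is at most zero. Thus $\zeta w(\{h>0\})\leq\nu(V)$, which is the first bound.

Let $g=\min(h,M)$. Then $\cE(g)\leq-\sum_ug_u\cA h(u)\leq M\nu(V)=O(Mn)$. Suppose that $|\{h>M\}|>\e n$. By Lemma \ref{sparse}(b), there is $\gamma=\gamma(\e)>0$ such that $q[\{h>t\}]\geq\gamma n$ for $0<t<M$. Integrating over $t$ and using Cauchy-Schwarz,
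\[
M\gamma n\leq\sum_{uv\in E}q_{uv}|g_u-g_v|\leq\sqrt{|q|\,\cE(g)}=O(\sqrt M\,n).
\]
This is false for large $M$.
\end{proof}

\subsection{Weak selection}\label{weaksel}
Put $\kappa=\Lambda/\hat\Lambda$. This agrees with \eqref{kappa} when $c<\infty$, and equals 1 when $c=\infty$.
\begin{lemma}\label{weak}
For every small $\eta>0$ there are a constant $\delta_0\in(0,\eta)$ and a set $B$ with $\pi(B)\leq\eta$ such that, for all $0<\delta\leq\delta_0$ and all $X\subseteq\bar B$,
\[
\phi_s(X)=(1+O(\eta))\frac{1-e^{-\kappa\delta w(X)}}{1-e^{-\kappa\delta W}}.
\]
\end{lemma}
\begin{proof}
Let $\kappa_\pm=(1\pm\eta)\kappa$ and $\zeta=\min(\eta,\eta^2\Lambda)$. We choose a large constant $C$ depending only on $\kappa$, then a small $\e$, and $\delta_0$ last of all.

\medskip\noindent{\bf The correction for correlations.}
Let $\beta^0_v$ be the value of $\beta_v$ at $\delta=0$. Put $H_0=0$ for BD and $H_0(X)=q[X]/2$ for DB. Then
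\begin{equation}\label{ids}
\frac12\sum_vR_v^0w_v^2=\hat q[X],\qquad\sum_vR_v^0\beta_v^0w_v=q[X]+L_0H_0(X).
\end{equation}
Only the second identity for DB is not immediate. It follows from $\nabla_vq[X]=w_v(1-2R_v^0)$ and $\sum_vw_vR_v^0=2q[X]$.

Take $(H_1,\nu_1)$ and $(H_2,\nu_2)$ from Lemma \ref{avg} for $q$ and $\hat q$ respectively. Let $H_\pm=H_1-\kappa_\pm H_2-H_0$, and let $K$ be a constant with $|\nabla_vH_\pm|\leq Kw_v$.

\medskip\noindent{\bf The correction for exceptional vertices.}
For $A\subseteq V$ define $\nu_A(u)=\one_A(u)r_u\Omega_u+\sum_{v\in A}r_{vu}\Omega_v$. Then
\begin{equation}\label{nuA}
\sum_{v\in A}R_v^0\Omega_v\leq\nu_A(X),\qquad\nu_A(V)\leq2m(A).
\end{equation}
Let $\nu=\nu_1+2\kappa\nu_2+\e\nu_V$, and let $A_0=\{v:w_v>W/(\e n)\}$, so that $|A_0|\leq\e n$. With $M$ from Lemma \ref{sand}, define
\[
h^{(i)}=h^{\nu+C\nu_{A_i}},\qquad A_{i+1}=A_0\cup\{h^{(i)}>M\}.
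\]
Inductively $|A_i|\leq2\e n$. So $\nu+C\nu_{A_i}$ has mass $O(\sqrt\e\,n)\leq\zeta^2W$, and the lemma applies at every step. The sets $A_i$ increase, so they stabilize. We obtain $A$ and $h\geq0$ such that $w$ and $h$ are bounded by constants outside $A$, and
\begin{equation}\label{budget}
\cA h+\nu+C\nu_A\leq\zeta w.
\end{equation}
Put $B=\{h>0\}$, so that $\pi(B)\leq\eta$.

\medskip\noindent{\bf The sign of $LF$.}
Let $\theta^+=1+\delta h$ and $\theta^-=\max(1-\delta h,-\delta K)$. For each choice of sign put
\[
\lambda=\kappa_\pm\delta,\qquad Y(X)=\sum_{v\in X}w_v\theta^\pm_v+\delta H_\pm(X),\qquad F=e^{-\lambda Y},\qquad z_v=\lambda\nabla_vY.
\]
By \eqref{rates},
\[
\frac{LF}F=-\lambda L_0Y+\sum_vR_v^0\Psi_v,\qquad\text{where }\Psi_v=(1+\delta\sigma_v\beta_v)(e^{-z_v}-1)+z_v.
\]
We compare $\Psi_v$ with $\Psi_v^*=\lambda\delta(\kappa_\pm w_v^2/2-\beta_v^0w_v)$. Outside $A$, $z_v$ differs from $\sigma_v\lambda w_v$ by at most a constant times $\delta^2$. So Taylor's theorem gives $|\Psi_v-\Psi^*_v|\leq\e\lambda\delta$ there, once $\delta_0$ is small.

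On $A$ we claim that $\pm(\Psi_v-\Psi_v^*)\geq-C\lambda\delta\,\Omega_v$. Clearly $|\Psi_v^*|=O(\delta^2\Omega_v)$. For the upper sign, minimizing over all real $z_v$ gives
\[
\Psi_v\geq\log(1+\delta\sigma_v\beta_v)-\delta\sigma_v\beta_v\geq-\delta^2.
\]
For the lower sign, $|z_v|\leq2\lambda w_v\leq w_v/200$, so $|\Psi_v|\leq(z_v^2+\delta|z_v|)e^{|z_v|}=O(\delta^2\Omega_v)$. The implied constants depend only on $\kappa$, which proves the claim.

Now combine these bounds with \eqref{lin}, \eqref{ids}, \eqref{nuA} and Lemma \ref{avg}. Since $\kappa_\pm\hat\Lambda-\Lambda=\pm\eta\Lambda$,
\[
\pm\frac{LF}{\lambda\delta F}\geq\mp\frac1\delta\sum_{u\in X}\cA\theta^\pm(u)+\eta\Lambda\,w(X)(1-\pi(X))-\nu(X)-C\nu_A(X).
\]
We have $-\cA\theta^+=-\delta\cA h$ everywhere, and $\cA\theta^-\geq-\delta\cA h$ outside $Q=\{1-\delta h<-\delta K\}\subseteq B$. Let $X\notin\cU$. By \eqref{budget}, $LF(X)\geq0$ for the upper sign, and $LF(X)\leq0$ for the lower sign provided $X\cap Q=\emptyset$.

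\medskip\noindent{\bf Conclusion.}
For the lower bound, suppress all flips that would create a mutant in $Q$. Such a flip has $\nabla_vY\leq0$, so its term in $LF$ is nonnegative, and removing it preserves $LF\leq0$. The modified process reaches $\emptyset$ or $\cU$ almost surely, and it is dominated by the original process. So the first conclusion of \eqref{stop} holds for all $X$ disjoint from $Q$.

We may assume $\delta_0K\leq\eta$. Then $Y(X)=(1+O(\eta))w(X)$ for $X\subseteq\bar B$. On $\cU$ we have $Y\geq(1-2\eta)W$ for the upper sign and $Y\leq(1+\eta)W$ for the lower sign. The lemma follows from \eqref{Phi} and \eqref{stop}.
\end{proof}

\subsection{Selection bounded away from neutrality}
In the next lemma, probability is taken over the graph, $v_0$ and the process.
\begin{lemma}\label{late}
Fix $s_0>1$. There is a sequence $\e_k\to0$ such that, uniformly in $s\geq s_0$ and $k\geq(10D)^8$, the probability that the process from $v_0$ dies out after at least $k$ flips is at most $\e_k+o(1)$.
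\end{lemma}
\begin{proof}
Let $\tau=\delta/s$. Define $Y(X)=\sum_{v\in X}1/d(v)$ for BD, and $Y(X)=\vol(X)-\frac\tau2e(X:\bar X)$ for DB. Suppose all degrees in $X\cup N(X)$ are at most $\ell$. Then the next flip changes $Y$ by at most $2\ell$, and we claim that the mean change is at least $\tau/(2\ell)$. For BD, an edge from $u\in X$ to $v\notin X$ contributes $\delta/(d(u)d(v))$ to $LY$, and at most $2s\ell/(d(u)d(v))$ to the total flip rate. For DB, \eqref{rates} gives
\[
L\vol(X)\geq\tau\sum_vd(v)R_v(1-R_v^0),\qquad Le(X:\bar X)=\sum_vd(v)R_v(1-2R_v^0),
\]
so $LY\geq\frac\tau2\sum_vR_v$. This proves the claim.

Fix $j\geq k$ and put $\ell=j^{1/8}$. Stop the process if $X\cup N(X)$ ever contains a vertex of degree more than $\ell$. Since $Y\geq0=Y(\emptyset)$, Azuma's inequality shows that the stopped process dies at flip $j$ with probability at most $\exp(-\tau^2\sqrt j/128)$.

We now bound the chance of stopping. At the cost of a constant factor, we may start from vertex 1 of $G_{n,p}$ instead of $v_0$. Reveal the graph as the process runs: before each flip, expose all edges at the vertices of $X\cup N(X)$, one vertex at a time. Given the past, the number of new edges at each exposure is dominated by $\mathrm{Bin}(n,p)$. Outside one event of probability $o(1)$, all degrees are at most $\log^2n$ and the edges found in the first $\log^{32}n$ exposures form a tree. The latter holds because only polylogarithmically many of the pairs examined could close a cycle.

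Off that event, stopping is impossible if $j\geq\log^{16}n$. For smaller $j$, stopping before flip $j$ requires one of the first $1+j\ell\leq j^2$ exposures to find more than $\ell-1\geq9D$ new edges. By the Chernoff bound this has probability at most $j^2e^{1-\ell}$. Summing both bounds over $j\geq k$ proves the lemma.
\end{proof}

\subsection{Fixation probability -- Proof of Theorem \ref{th3}}
Fix $\eta$, and take $\delta_0$ and $B$ from Lemma \ref{weak}. By \eqref{small}, $v_0\in B$ has probability $O(\sqrt\eta)+o(1)$.

\medskip\noindent{\bf Case 1: $c=\infty$.}
Here $\kappa=1$, and $W/n$ and $w_{v_0}$ tend to 1 in probability. So for $\delta\leq\delta_0$, Lemma \ref{weak} gives $\phi_s(v_0)=(1+O(\eta))\rho$ with probability $1-O(\sqrt\eta)-o(1)$.

Next fix $s>1$, let $k=\lceil(10D)^8\rceil$, and expose the graph as in Lemma \ref{late}. W.h.p.\ the first $k^2$ exposed vertices have degree $D\pm D^{2/3}$ and their edges form a tree. A forest of maximum degree $\Delta$ has adjacency norm at most $2\sqrt\Delta$. So during the first $k$ flips,
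\[
\sum_vx_v\sim|X|,\qquad\sum_{v\in X}x_v=O(|X|/D),\qquad\sum_vx_v^2=O(|X|/D).
\]
In both processes, mutants are then gained at rate $(s+o(1))|X|$ and lost at rate $(1+o(1))|X|$. By Markov's inequality, the conditional probability given $(G,v_0)$ that this fails tends to zero in probability. Comparison with biased random walks, followed by Lemma \ref{late}, gives $\phi_s(v_0)\to1-1/s$ in probability.

Since $\phi_s$ is monotone and the limit is continuous and tends to 1, this convergence is uniform over $s\geq1+\delta_0$. Letting $\eta\to0$ proves (a).

\medskip\noindent{\bf Case 2: $c<\infty$.}
The probability of surviving $k$ flips is determined by the ball of radius $k+2$ about the starting vertex. So the bound $\e_k$ of Lemma \ref{late} passes to $\cT$: apply it to extinction between flips $k$ and $k'$, let $n\to\infty$, and then let $k'\to\infty$. It follows that, under our coupling,
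\begin{equation}\label{local}
\sup_{s\geq s_0}\E\,|\phi_s(v_0)-\psi_s(\cT)|\to0\qquad\text{for every }s_0>1.
\end{equation}
Combine \eqref{local} with Lemma \ref{weak}. For any finite set of values $\delta\in(0,\delta_0]$, with probability at least $1-O(\sqrt\eta)$ we have
\begin{equation}\label{tree}
\psi_{1+\delta}(\cT)=(1+O(\eta))(1-e^{-\kappa\delta w_o})
\end{equation}
for all of them. The constants do not depend on the set. So with the same probability \eqref{tree} holds on a countable dense set containing $\delta_0$, and by monotonicity on all of $(0,\delta_0]$. Letting $\eta\to0$ shows that almost surely $\psi_{1+\delta}(\cT)\sim\kappa w_o\delta$. In particular $\psi_s(\cT)>0$ for all $s>1$.

For $\delta\leq\delta_0$, Lemma \ref{weak} and \eqref{tree} give the formula in (b) with relative error $O(\eta)$, with probability $1-O(\sqrt\eta)-o(1)$. For $\delta>\delta_0$ it follows from \eqref{local}, because $\psi_s\geq\psi_{1+\delta_0}>0$ and $e^{-\kappa\delta W}\to0$. Letting $\eta\to0$ proves (b).\qed

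\appendix
\section{Proofs of Lemmas \ref{dense} and \ref{sparse}}\label{app}
\paragraph{Lemma \ref{dense}.}
The estimate $|V|\sim n$ is classical. Some degree exceeds $4D$ with probability at most $n(e/4)^{4D}=o(1)$.

Fix a bounded set of vertices. Their numbers of neighbors outside the set are independent binomials, and are independent of the edges inside the set. By the Chernoff bounds, membership of $S_1$ requires such a binomial to fall in a range of probability at most $e^{-\e^2D/4}$. For $S_0$ the probability is at most $e^{-(1-o(1))D}$.

Markov's inequality now gives the bound on $|S_1|$. Part (b) fails with probability at most $nD^Ke^{-K\e^2D/4}=o(1)$. For (c), the expected number of paths of length between 1 and 10 from $S_0$ to $S_1$ is at most $nD^{O(1)}e^{-(1+\e^2/4-o(1))D}=o(1)$. The expected number of connected unicyclic subgraphs on at most 21 vertices that meet $S_0$ is at most $D^{O(1)}e^{-(1-o(1))D}=o(1)$.

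Part (d) is Theorem 1.1 of Hoffman, Kahle and Paquette \cite{HKP}, which gives this bound w.h.p.\ for the giant component whenever $\liminf np/\log n>1/2$.\qed

\paragraph{Lemma \ref{sparse}.}
(a) We first check that $\E[m_v^3;\,d(v)\geq1]=O(1)$ in $G_{n,p}$. We have $\E e^{0.06d(v)/D}=O(1)$. Since $\Pr(d(v)<D/2)\leq e^{-D/9}$, we also have $\E[e^{0.06D/d(v)};\,d(v)\geq1]=O(1)$. These bound the sixth moments of $\Omega_v$ and $1/w_v$. For DB, $r_v=1$. For BD, $r_v^6\leq d(v)^5\sum_{u\in N(v)}d(u)^{-6}$. Given the edge $uv$, the two degrees are independent copies of $1+\mathrm{Bin}(n-2,p)$, so $\E r_v^6=O(D\cdot D^5\cdot D^{-6})=O(1)$. Cauchy-Schwarz gives the claim. Thus $m_v^2$ is uniformly integrable.

If $c<\infty$, then $|V|/n$ converges in probability to a positive constant, and the empirical distribution of balls of any fixed radius in $G$ converges in probability to that of $(\cT,o)$, see \cite{vdH}. If $c=\infty$, then $|V|\sim n$. In that case, for fixed $R$ and $\e$, all but $o(n)$ vertices see only degrees $(1\pm\e)D$ within distance $R$, because $D^Re^{-\e^2D/4}\to0$. In both cases uniform integrability shows that the averages of $w_v$ and $m_v^2$ converge in probability to positive constants. The average of $w_v$ tends to 1 if $c=\infty$. This gives (a).

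\medskip\noindent
(b) W.h.p.\ every such cut has at least $\gamma'nD$ edges, for some $\gamma'=\gamma'(\e)>0$. For $c<\infty$ this is the result of Luczak and McDiarmid \cite{LM} that every partition of the giant component into two parts of linear size has linearly many crossing edges. (See also \cite[Theorem 3.9]{BJR}.) For $c=\infty$ it holds with $\gamma'=\e^2/2$, with failure probability at most $3^ne^{-\e^2nD/8}$.

Since $d(v)/D=O(m_v)$, only $O(nD/K)$ edges meet a vertex of degree more than $KD$. All other edges have $q_{uv}\geq1/(K^2D)$. Taking $K$ large gives (b).

\medskip\noindent
(c) Let $\esc_t(u,v)$ be the probability of not meeting by time $t$. By symmetry,
\[
|q^{(t)}|=\sum_uw_u\sum_vr_{uv}\esc_t(u,v),\qquad|\hat q^{(t)}|=\sum_uw_u^2\sum_vr_{uv}\esc_t(u,v),
\]
and the term of $u$ in each sum is $O(m_u)$. Let $j_u$ be the probability that the walk from $u$ makes at least $R$ jumps by time $t$. By stationarity, $\sum_uw_uj_u\leq t|q|/R=O(tn/R)$. Up to an error $j_u+j_v$, the value of $\esc_t(u,v)$ is determined by the ball of radius $R+3$ about $u$. By \eqref{small}, which uses only (a), the total effect of these errors on the two sums is at most $\e_Rn$, where $\e_R\to0$ as $R\to\infty$.

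For $c<\infty$, the bound on $j_u$ passes to the limit and shows that the walk on $\cT$ does not explode. Local convergence then identifies the limits for fixed $t$, and $\esc_t\downarrow\esc$ gives the stated values. For $c=\infty$, two walks in a ball whose degrees are all at least $D/2$ meet at rate at most $4/D$. So both limits equal 1 for every $t$.\qed

\end{document}
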